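\documentclass[11pt]{amsart} \textwidth=14.5cm \oddsidemargin=1cm \evensidemargin=1cm
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\VV}{\mathbb V}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\B}{\mathbf B}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mF}{\mathcal F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\ch}{ch}
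\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Positivity of $\imath$-canonical bases via dual bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bao's positivity theorem for the $\imath$-canonical bases of tensor products of simple modules in quasi-split type AIII/AIV. After passing to dual bases, the coefficients count composition factors of a single perverse sheaf on a flag variety.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows $q$ is an indeterminate, $\U=\U_q(\mathfrak{sl}_{n+1})$ is the quantum group over $\Q(q)$, and $\N=\{0,1,2,\dots\}$.

Among Letzter's quantum symmetric pairs $(\U,\Ui)$ (\cite{Le02}), the quasi-split pairs of type AIII/AIV were the first to be given canonical bases. This was done for one choice of parameters in \cite{BW13}, in connection with Kazhdan--Lusztig theory of type B, and for a second choice in \cite{Bao17}, in connection with type D (see also \cite{ES13}). We label the two choices by $p=q$ and $p=1$.

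A tensor product $L(\lambda_1)\otimes\cdots\otimes L(\lambda_k)$ of finite-dimensional simple $\U$-modules thus carries Lusztig's canonical basis $B(\lambda_1,\dots,\lambda_k)$ and, for each $p$, an $\imath$-canonical basis $B^\imath(\lambda_1,\dots,\lambda_k)$. Our purpose is to give a simpler proof of the following theorem of Bao (\cite[Theorems~3.6 and 3.10]{Bao18}).

\begin{thm}[Theorem~\ref{thm:main}]
Let $p\in\{q,1\}$ and $0\le l\le k$. Every element of $B^\imath(\lambda_1,\dots,\lambda_k)$ is an $\N[q]$-linear combination of the vectors
\[
b_1^\imath\otimes b_2,\qquad b_1^\imath\in B^\imath(\lambda_1,\dots,\lambda_l),\quad b_2\in B(\lambda_{l+1},\dots,\lambda_k).
\]
\end{thm}

The case $k=1$, $l=0$ had been conjectured in \cite{BW13}.

\begin{cor}
Every element of $B^\imath(\lambda)$ is an $\N[q]$-linear combination of $B(\lambda)$.
\end{cor}

Fan and Li (\cite{FL15}) treated the tensor powers of the natural module $\VV$ with $l=0$. The proof in \cite{Bao18} starts from the theorem of Grojnowski and Haiman on hybrid bases (\cite{GH07}), which rests on the purity of hyperbolic localization (\cite{Bra03}); for recent treatments of that theorem see \cite{BMS26,MS26,XZ26}. It is carried over to parabolic Hecke modules by a computation with double cosets, then to $\VV^{\otimes m}$, to tensor products of exterior powers, and finally to simple modules.

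We work with the dual bases, where the passage from the Hecke algebra to $\VV^{\otimes m}$ needs no such computation. The vector dual to $b_1^\imath\otimes b_2$ has the form $v_fT_xC_u$. Here $v_f$ is a dominant monomial, $C_u$ is a Kazhdan--Lusztig element of a parabolic subgroup, and $x$ is a minimal coset representative. On the other hand, every $v_fC_w$ is zero or is dual to an $\imath$-canonical basis element. So it is enough to expand $T_xC_u$ positively in the $C_w$, and this is possible because $T_xC_u$ is the class of a perverse sheaf. No double cosets, parabolic Kazhdan--Lusztig bases or exterior powers occur, and neither \cite{GH07} nor hyperbolic localization is used. We quote the basic theory of based modules and $\imath$-canonical bases, the compatibility of Schur duality with the bar involutions, and three classical facts on perverse sheaves listed in \S\ref{sub:geom}.

Several of the ingredients have precedents. The positivity of $T_xC_u$ is not a new statement: Gan, Xie and Zhou (\cite{GXZ26}) prove it for all Coxeter groups using Rouquier complexes, and it corresponds to parabolic induction of simple modules in category $\mathcal O$ (cf.\ \cite{MS26}). We prove it directly, by applying the familiar argument for standard objects (cf.\ \cite{BGS96}) to a union of Schubert cells. In type A, the description of dual canonical bases by Kazhdan--Lusztig elements goes back to \cite{FKK98}; see also \cite{Bru06}. The idea of reducing to $\VV^{\otimes m}$ by based morphisms, and of using a parabolic subalgebra of type $B\times A$ there, is taken from \cite{Bao18}.

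The same proof gives the known analogue for Lusztig's canonical bases (\cite{We15,Bao18}); see Remark~\ref{rem:A}.

\section{Hecke algebras}

\subsection{}
Let $(W,S)$ be a finite Weyl group with length function $\ell$. Its Hecke algebra $\mH$ over $\Q(q)$ has a basis $\{T_w\}$, with $T_yT_w=T_{yw}$ when $\ell(yw)=\ell(y)+\ell(w)$, and $(T_s-q)(T_s+q^{-1})=0$ for $s\in S$. The bar involution is the ring automorphism with $\overline q=q^{-1}$ and $\overline{T_s}=T_s^{-1}$. By \cite[Theorem~1.1]{KL79}, the set $T_w+\sum_y q\Z[q]T_y$ contains exactly one bar-invariant element, namely
\begin{equation}\label{eq:C}
C_w=\sum_{y\le w}(-q)^{\ell(w)-\ell(y)}P_{y,w}(q^{-2})\,T_y,
\end{equation}
where the $P_{y,w}$ are the Kazhdan--Lusztig polynomials. For example, $C_s=T_s-q$.

For $I\subset S$ let $W_I$ and $\mH_I$ be the parabolic subgroup and subalgebra, and put $W^I=\{x\in W\mid xs>x\text{ for all }s\in I\}$. For $x\in W^I$ and $z\in W_I$ we have $T_xT_z=T_{xz}$ and $C_z\in\mH_I$.

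\subsection{}\label{sub:geom}
Let $\sG$ be a split semisimple group over a finite field with Weyl group $W$, and let $\sB$ be a Borel subgroup. Put $X=\sG/\sB$ and $X_w=\sB w\sB/\sB$. Let $\IC_w$ be the $\ell$-adic intersection complex of $\overline{X_w}$ whose restriction to $X_w$ is the constant sheaf in degree $-\ell(w)$. We use the following facts.
\begin{enumerate}
\item[(a)] The stalk of $\IC_w$ at $y\sB$ has cohomology only in degrees $2a-\ell(w)$ with $a\in\N$. In such a degree it has weight $2a$, and its dimension is the coefficient of degree $a$ in $P_{y,w}$ (\cite[Theorems~4.2 and 4.3]{KL80}).
\item[(b)] A $\sB$-equivariant mixed perverse sheaf on $X$ has finite length. As the stabilizers in $\sB$ are connected, each composition factor is of the form $\IC_w\otimes E$, where $E$ is a one-dimensional Frobenius module of integer weight (\cite[4.3.1 and \S5.1]{BBD}; cf.\ \cite[\S4.4]{BGS96}).
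\item[(c)] If a locally closed embedding $j$ is an affine morphism, then the extension by zero $j_!$ preserves perverse sheaves (\cite[Corollaire~4.1.3]{BBD}).
\end{enumerate}

\begin{prop}\label{prop:TC}
For $x\in W^I$ and $u\in W_I$ we have $T_xC_u\in\sum_{w\in W}\N[q]\,C_w$.
\end{prop}

\begin{proof}
For a mixed complex $\mF$ on $X$, let $h^{i,e}_y$ be the dimension of the weight $e$ part of the $i$th cohomology of its stalk at $y\sB$, and set
\[
\ch\mF=\sum_{y,i,e}(-1)^i\,h^{i,e}_y\,q^{-e}\,(-q)^{-\ell(y)}\,T_y .
\]
This is additive on distinguished triangles. By (a) and \eqref{eq:C}, $\ch(\IC_w\otimes E)=q^{-\ell(w)-e}C_w$ when $E$ is one-dimensional of weight $e$. Hence, by (b), the character of any $\sB$-equivariant mixed perverse sheaf lies in $\sum_w\N[q,q^{-1}]C_w$.

Let $\sP\supset\sB$ be the parabolic subgroup of type $I$, and let $j$ be the inclusion of $Y=\sB x\sP/\sB$ in $X$. It is a base change of the inclusion of the affine space $\sB x\sP/\sP$ in $\sG/\sP$, so it is affine. By (c), the equivariant mixed complex $\mF=j_!j^*\IC_{xu}$ is perverse as soon as $j^*\IC_{xu}$ is.

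Let $\mathsf N_x\cong\mathbb A^{\ell(x)}$ be the product of the root subgroups for the roots $\alpha>0$ with $x^{-1}\alpha<0$, and let $\dot x$ represent $x$. Since $x\in W^I$, the Bruhat decomposition gives an isomorphism
\[
\mathsf N_x\times\sP/\sB\longrightarrow Y,\qquad (\nu,g\sB)\mapsto \nu\dot xg\sB,
\]
which maps $\mathsf N_x\times X_z$ onto $X_{xz}$ for $z\in W_I$. Thus $j^*\IC_{xu}$ is the intersection complex of $\mathsf N_x\times\overline{X_u}$. It is perverse, and it is the pull-back of $\IC_u[\ell(x)]$. So the stalk of $\mF$ at $xz\sB$ is that of $\IC_u[\ell(x)]$ at $z\sB$, and the stalks outside $Y$ vanish. Therefore
\[
\ch\mF=q^{-\ell(x)}\,T_x\,\ch\IC_u=q^{-\ell(xu)}\,T_xC_u ,
\]
and $T_xC_u\in\sum_w\N[q,q^{-1}]C_w$. No negative power of $q$ occurs, because $T_xC_u$ lies in $\sum_y\Z[q]T_y=\sum_w\Z[q]C_w$.
\end{proof}

\subsection{}\label{sub:B}
From now on $W$ has type $B_m$, with simple reflections $s_0,\dots,s_{m-1}$, of which $s_1,\dots,s_{m-1}$ generate the symmetric group. We identify $S$ with $\{0,\dots,m-1\}$ and write $T_i=T_{s_i}$. Fix $p\in\{q,1\}$, and let $\mH$ be the Hecke algebra with quadratic relations
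\[
(T_i-q_i)(T_i+q_i^{-1})=0,\qquad q_0=p,\quad q_1=\dots=q_{m-1}=q .
\]

For $p=q$ this is the algebra above. For $p=1$ we have $\overline{T_0}=T_0$, and $T_0T_w=T_{s_0w}$, $T_wT_0=T_{ws_0}$ for all $w$. Let $W'\subset W$ be the index two subgroup of type $D_m$, with simple reflections $s_0s_1s_0,s_1,\dots,s_{m-1}$ (it is trivial for $m=1$). The $T_w$ with $w\in W'$ form the standard basis of the equal parameter Hecke algebra of $W'$. This defines $C_w$ for $w\in W'$, and we put $C_{s_0w}=T_0C_w$. Then for every $w\in W$ the element $C_w$ is again the only bar-invariant element of $T_w+\sum_yq\Z[q]T_y$. In particular,
\begin{equation}\label{eq:T0}
T_0C_w=C_{s_0w},\qquad C_wT_0=C_{ws_0}\qquad(p=1,\ w\in W).
\end{equation}

\begin{cor}\label{cor:TC}
Let $p\in\{q,1\}$, $x\in W^I$ and $u\in W_I$. Then $C_u\in\mH_I$ and $T_xC_u\in\sum_{w\in W}\N[q]\,C_w$.
\end{cor}

\begin{proof}
Only $p=1$ needs an argument. The group $W_I\cap W'$ is a standard parabolic subgroup of $W'$: it is generated by the $s_i$ with $0\ne i\in I$, together with $s_0s_1s_0$ if $0,1\in I$. Choose $a,c\in\{0,1\}$ such that $x'=s_0^ax$ and $u'=us_0^c$ lie in $W'$. If $c=1$ then $0\in I$. So $u'\in W_I\cap W'$ and $C_u=C_{u'}T_0^c\in\mH_I$. Since $T_{x'}T_z=T_{x'z}$ for all $z\in W_I$, the element $x'$ of $W'$ is minimal in $x'(W_I\cap W')$. Now $T_xC_u=T_0^a(T_{x'}C_{u'})T_0^c$, and we apply Proposition~\ref{prop:TC} for $W'$ and then \eqref{eq:T0}.
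\end{proof}

\section{Based modules}

We use based modules in the sense of \cite[Chap.~27]{Lu94}, always finite-dimensional, with the conventions of \cite{BW13,Bao18}. Thus lattices are taken over $\Z[q]$, and
\[
\Delta(E_i)=1\otimes E_i+E_i\otimes K_i^{-1},\quad \Delta(F_i)=F_i\otimes1+K_i\otimes F_i,\quad \Delta(K_i)=K_i\otimes K_i .
\]
The bar involution of $\U$, and that of any based module, is written $\psi$.

\subsection{}\label{sub:tensor}
Let $(M_1,\B_1),\dots,(M_k,\B_k)$ be based modules and $M=M_1\otimes\cdots\otimes M_k$. A \emph{monomial} of $M$ is a tensor product of elements of $\B_1,\dots,\B_k$. We write $\mL$ for the $\Z[q]$-span of the monomials. The involution $\psi$ of $M$ is $\psi\otimes\cdots\otimes\psi$ followed by the iterated quasi-$\mathcal R$-matrix, which lies in a completion of $\U^{\otimes k}$.

By \cite[\S27.3]{Lu94}, for each monomial $b$ the set $b+q\mL$ contains exactly one $\psi$-invariant element $b^\diamond$. The $b^\diamond$ form a $\Z[q]$-basis of $\mL$, called the canonical basis, which makes $M$ a based module. This construction is associative.

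\subsection{}
A submodule of a based module is a \emph{based submodule} if it is spanned by a part of the basis. The quotient by it, with the images of the remaining basis elements, is a \emph{based quotient}. Both are based modules. The simple modules $L(\lambda)$, and in particular the natural module $\VV$, are based by their canonical bases.

\begin{lem}\label{lem:subq}
Each $L(\lambda)$ is a based quotient of a based submodule of some $\VV^{\otimes m}$.
\end{lem}

\begin{proof}
Choose $m$ such that $L(\lambda)$ is a constituent of $M=\VV^{\otimes m}$. Let $M[\ge\lambda]$ and $M[>\lambda]$ be the sums of the simple submodules of highest weight $\ge\lambda$ and $>\lambda$. These are based submodules by \cite[Proposition~27.1.8]{Lu94}. Their quotient is a nonzero isotypic based module, so by \cite[Proposition~27.1.7]{Lu94} it is a direct sum of copies of $L(\lambda)$ with its canonical basis. Project onto one copy.
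\end{proof}

\section{The positivity theorem}

\subsection{}
We begin with the coideal subalgebras, written uniformly in $p\in\{q,1\}$ as in \cite{BWW18}.

\begin{definition}
The algebra $\Ui\subset\U$ is generated by the elements
\[
K_iK_{n+1-i}^{-1},\qquad B_i=E_i+\varsigma_iF_{n+1-i}K_i^{-1}+\kappa_iK_i^{-1}\qquad(1\le i\le n).
\]
Here $\varsigma_i=1$ and $\kappa_i=0$, with the following exceptions.
\begin{enumerate}
\item If $n=2r+1$, then $\varsigma_{r+1}=q$ and $\kappa_{r+1}=(p-p^{-1})/(q-q^{-1})$.
\item If $n=2r$, then $\varsigma_r=pq^{-1}$ and $\varsigma_{r+1}=p^{-1}$.
\end{enumerate}
\end{definition}

For $p=q$ and $p=1$ these are the algebras called $\Ui$ and $\Ui_1$ in \cite{Bao18}. Let $\Upsilon$ be the intertwiner of the pair, an element of a completion of $\U$ with constant term $1$. On a tensor product $M$ as in \S\ref{sub:tensor}, put $\psi_\imath=\Upsilon\circ\psi$. By \cite[\S\S4, 6]{BW13} and \cite[Theorem~2.15]{Bao17}, for each monomial $b$ the set $b^\diamond+q\mL=b+q\mL$ contains exactly one $\psi_\imath$-invariant element $b^\imath$. The $b^\imath$ form the $\imath$-canonical basis of $M$. By uniqueness, $0$ is the only element of $q\mL$ fixed by $\psi$ or by $\psi_\imath$, and we set $0^\diamond=0^\imath=0$.

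For $0\le l\le k$, the \emph{transition coefficients} of $(M_1,\dots,M_k)$ at $l$ are defined by
\begin{equation}\label{eq:t}
b^\imath=\sum_{b_1,b_2}t_{b;b_1,b_2}\;b_1^\imath\otimes b_2^\diamond ,
\end{equation}
where $b_1$ and $b_2$ run over the monomials of $M_1\otimes\cdots\otimes M_l$ and $M_{l+1}\otimes\cdots\otimes M_k$. The next lemma is proved by the argument of \cite[Lemmas~2.3 and 3.3]{Bao18}.

\begin{lem}\label{lem:submatrix}
Suppose that each $M_i$ is replaced by a based submodule, or that each $M_i$ is replaced by a based quotient. Then the new transition coefficients are among the old ones.
\end{lem}

\begin{proof}
Let $\phi_i$ be the inclusions or the projections, and write $\phi$ for the tensor product of any consecutive ones. Each $\phi_i$ is $\U$-linear and commutes with $\psi$. The quasi-$\mathcal R$-matrix and $\Upsilon$ act through $\U$, so $\phi$ commutes with $\psi$ and $\psi_\imath$. Moreover $\phi$ sends monomials to monomials or to zero, and is injective on those it does not kill. Uniqueness gives $\phi(b^\diamond)=\phi(b)^\diamond$ and $\phi(b^\imath)=\phi(b)^\imath$. Applying $\phi$ to \eqref{eq:t}, we obtain $t_{\phi(b);\phi(b_1),\phi(b_2)}=t_{b;b_1,b_2}$ whenever the three images are nonzero.
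\end{proof}

\subsection{}
Index the standard basis $\{v_a\}$ of $\VV$ by $\I=\{-\frac n2,-\frac n2+1,\dots,\frac n2\}$, starting from the highest weight vector. The monomials of $\VV^{\otimes m}$ are the $v_f=v_{f(1)}\otimes\cdots\otimes v_{f(m)}$ with $f\in\I^m$. The group $W$ of \S\ref{sub:B} acts on $\I^m$ from the right: $s_0$ changes the sign of $f(1)$, and $s_i$ exchanges $f(i)$ and $f(i+1)$ for $i\ge1$. As simple roots we take the linear forms
\[
\gamma_0(f)=-f(1),\qquad \gamma_i(f)=f(i)-f(i+1)\quad(1\le i<m).
\]

We need only the following part of Schur duality. Our $T_i$ is the element $H_i^{-1}$ of \cite{BW13,BWW18}.

\begin{prop}[\cite{FKK98,BW13,Bao17}; see {\cite[\S\S2--4]{BWW18}}]\label{prop:Schur}
The algebra $\mH$ acts on $\VV^{\otimes m}$ from the right by
\begin{equation}\label{eq:action}
v_fT_i=\begin{cases}
v_{fs_i},&\text{if }\gamma_i(f)>0,\\
q_iv_f,&\text{if }\gamma_i(f)=0,\\
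v_{fs_i}+(q_i-q_i^{-1})v_f,&\text{if }\gamma_i(f)<0.
\end{cases}
\end{equation}
\begin{enumerate}
\item We have $\psi_\imath(vT_i)=\psi_\imath(v)T_i^{-1}$ for all $v$ and all $i\ge0$, and $\psi_\imath$ fixes $v_f$ if $0\le f(1)\le\dots\le f(m)$.
\item We have $\psi(vT_i)=\psi(v)T_i^{-1}$ for all $v$ and all $i\ge1$, and $\psi$ fixes $v_f$ if $f(1)\le\dots\le f(m)$.
\end{enumerate}
\end{prop}

For $I\subset S$, call $f$ \emph{$I$-dominant} if $\gamma_i(f)\ge0$ for all $i\in I$. Each $W_I$-orbit contains exactly one such element. Let $f$ be $I$-dominant, $w\in W_I$ and $i\in I$. If $ws_i>w$ then $w\gamma_i$ is a positive root of $W_I$, so
\begin{equation}\label{eq:dom}
ws_i>w\ \Longrightarrow\ \gamma_i(fw)\ge0 .
\end{equation}
Hence the third case of \eqref{eq:action} never occurs when $v_fT_w$ is computed along a reduced expression, and
\begin{equation}\label{eq:a}
v_fT_w=q^{a(f,w)}v_{fw}\qquad\text{with } a(f,w)\in\N .
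\end{equation}
If $w$ is a shortest element of $W_I$ taking $f$ to $fw$, then the second case does not occur either, since the corresponding letter could be deleted. In that case $a(f,w)=0$.

\subsection{}\label{sub:dual}
Fix $0\le l\le m$ and put $I=S\setminus\{l\}$, so that $I=S$ when $l=m$. On $\VV^{\otimes l}\otimes\VV^{\otimes(m-l)}$ consider the anti-linear map $\psi_I=\psi_\imath\otimes\psi$ and the $\psi_I$-invariant basis
\[
b^I_g=(v_{g(1)}\otimes\cdots\otimes v_{g(l)})^\imath\otimes(v_{g(l+1)}\otimes\cdots\otimes v_{g(m)})^\diamond\ \in\ v_g+q\mL\qquad(g\in\I^m).
\]
In particular $\{b^S_g\}$ is the $\imath$-canonical basis of $\VV^{\otimes m}$. By Proposition~\ref{prop:Schur}, we have $\psi_I(vh)=\psi_I(v)\overline h$ for $h\in\mH_I$, and $\psi_I$ fixes $v_g$ if $\gamma_i(g)\le0$ for all $i\in I$.

Let $(\cdot\,,\cdot)$ be the bilinear form for which the $v_g$ are orthonormal. The following lemma describes the basis dual to $\{b^I_g\}$.

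\begin{lem}\label{lem:dual}
Let $f$ be $I$-dominant and $w\in W_I$. Then, for all $g\in\I^m$,
\[
(b^I_g,\,v_fC_w)=\begin{cases}1,&\text{if } g=fw\text{ and }a(f,w)=0,\\0,&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{eq:a} we have $v_fC_w\in q^{a(f,w)}v_{fw}+q\mL$. So the left side lies in $\Z[q]$, and its constant term is the right side. It remains to show that the left side is bar-invariant.

Let $d(g)$ be the number of positive roots of $W_I$ that take a positive value at $g$. Then $d(gs_i)=d(g)-\sgn\gamma_i(g)$ for $i\in I$. In particular, the maximum of $d$ on $fW_I$ is attained at $f$. We claim that
\[
\psi_I(v_g)\in v_g+\operatorname{span}\{v_{g'}\mid g'\in gW_I,\ d(g')<d(g)\}.
\]
This is clear if $\gamma_i(g)\le0$ for all $i\in I$. Otherwise $v_g=v_{gs_i}T_i^{-1}$ for some $i\in I$ with $d(gs_i)=d(g)-1$. Then $\psi_I(v_g)=\psi_I(v_{gs_i})T_i$, and the claim follows from \eqref{eq:action} by induction on $d(g)$. It gives $(\psi_I(v_g),v_f)=\delta_{g,f}$, and hence
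\begin{equation}\label{eq:top}
(\psi_I(v),v_f)=\overline{(v,v_f)}\qquad\text{for all }v\in\VV^{\otimes m}.
\end{equation}

The matrix of $T_i$ in \eqref{eq:action} is symmetric. So $(b^I_g,v_fC_w)=(b^I_gC_w^*,v_f)$, where $*$ is the linear anti-automorphism of $\mH_I$ fixing each $T_i$. As $*$ commutes with the bar involution, the vector $b^I_gC_w^*$ is $\psi_I$-invariant. We conclude by \eqref{eq:top}.
\end{proof}

\begin{prop}\label{prop:V}
For all $g,g'\in\I^m$, the coefficient of $b^I_{g'}$ in $b^S_g$ lies in $\N[q]$.
\end{prop}

\begin{proof}
Let $f'$ be the $I$-dominant element of $g'W_I$, and $f$ the $S$-dominant element of $g'W$. Choose shortest elements $u\in W_I$ and $x\in W$ with $f'u=g'$ and $fx=f'$. Then $a(f',u)=0$ and $v_{f'}=v_fT_x$.

We have $x\in W^I$. Indeed, suppose that $xs_i<x$ for some $i\in I$. Then \eqref{eq:dom}, applied to $xs_i\in W_S$, gives $-\gamma_i(f')=\gamma_i(fxs_i)\ge0$. Since $f'$ is $I$-dominant, $\gamma_i(f')=0$. So $fxs_i=f'$, contrary to the choice of $x$.

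By Corollary~\ref{cor:TC} we can write $T_xC_u=\sum_wr_wC_w$ with $r_w\in\N[q]$. By Lemma~\ref{lem:dual} for $I$, the coefficient in question is
\[
(b^S_g,\,v_{f'}C_u)=(b^S_g,\,v_fT_xC_u)=\sum_{w\in W}r_w\,(b^S_g,\,v_fC_w).
\]
By Lemma~\ref{lem:dual} for $S$, each pairing in the last sum is $0$ or $1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $p\in\{q,1\}$, let $\lambda_1,\dots,\lambda_k$ be dominant weights, and let $0\le l\le k$. Then the transition coefficients $t_{b;b_1,b_2}$ of $(L(\lambda_1),\dots,L(\lambda_k))$ at $l$ lie in $\N[q]$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:subq}, each $L(\lambda_i)$ is a based quotient of a based submodule of some $\VV^{\otimes m_i}$. By two applications of Lemma~\ref{lem:submatrix}, it suffices to treat $(\VV^{\otimes m_1},\dots,\VV^{\otimes m_k})$. The tensor product of based modules is associative, so this is Proposition~\ref{prop:V} for $m=m_1+\dots+m_k$, with $m_1+\dots+m_l$ in place of $l$.
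\end{proof}

\begin{rem}\label{rem:A}
Replace $W$ by the symmetric group, $S$ by $\{1,\dots,m-1\}$, and $\psi_\imath$, $b^\imath$ by $\psi$, $b^\diamond$. The proofs of this section are unchanged. They show that every element of $B(\lambda_1,\dots,\lambda_k)$ is an $\N[q]$-linear combination of the vectors $b_1\otimes b_2$ with $b_1\in B(\lambda_1,\dots,\lambda_l)$ and $b_2\in B(\lambda_{l+1},\dots,\lambda_k)$.
\end{rem}

\end{document}
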